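\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{\Large\bf Matter Field K\"ahler Metric and Physical Yukawa Couplings\\ from Localisation at Finite Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive an asymptotically exact formula for the matter field K\"ahler metric of heterotic line bundle models on smooth Calabi-Yau three-folds which contain a small del Pezzo divisor. Wave functions localise on this divisor at fixed gauge flux, and a cohomological criterion decides which of them do so. We prove that the formula agrees with the normalisation defined by the true Ricci-flat metric, Hermitian Yang-Mills connection and harmonic forms, up to a relative error which vanishes as a power of the size of the divisor. For $\PP^1\times\PP^1$ we obtain the K\"ahler metric and a non-vanishing physical Yukawa coupling in closed form. We construct two supersymmetric, anomaly-free three-family models: an $E_6$ model in which all $E_6$-charged matter localises, and an $SU(5)$ model which realises this coupling. The second model also shows that a previously proposed universal form of the K\"ahler moduli dependence does not hold.
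\end{abstract}

\section{Introduction}
A Yukawa coupling computed from string theory becomes physical only after the matter fields have been normalised. In heterotic Calabi-Yau models the normalisation depends on the Ricci-flat metric, which is not known explicitly. In this paper we identify a region of moduli space where it can nevertheless be calculated, with a proof that the error tends to zero.

Sums of line bundles provide many models with a realistic spectrum~\cite{AGLP}, and their holomorphic Yukawa couplings are accessible~\cite{hol}. The matter field K\"ahler metric is known exactly for the standard embedding~\cite{DKL}. For other bundles the best available results are numerical. Neural networks have been used to compute physical couplings at chosen points in moduli space, first for the standard embedding~\cite{But}, then for line bundle sums~\cite{CFHLO,CRT,frame} and for non-Abelian bundles~\cite{nonab}. Analytic approximations to numerical Ricci-flat metrics, including their moduli dependence, are also available~\cite{CLLN}.

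An analytic approach was proposed by Blesneag, Buchbinder, Constantin, Lukas and Palti~\cite{BBCLP}. Their idea, which we adopt, is that a localised wave function can be normalised by a local calculation, whose parameters are then related to the global moduli. They use large flux to localise wave functions near points. This has three limitations, discussed in Refs.~\cite{BBCLP,CFHLO}. The matching of local to global quantities rests on an unproven assumption and has no error estimate. Only modes with small family number are covered. Finally, large flux is in tension with anomaly cancellation and with having three families, and the existence of a consistent three-family model with localised matter was left open.

Here we keep the flux fixed and let a del Pezzo divisor $E$ become small, with size parameter $a$. We proceed in three steps. The first is to find normalisable zero modes on the canonical bundle of $E$. They come in two types and are labelled by an integer $n$ and a harmonic form $\beta$ on $E$.

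The second step is to show that these modes approximate the harmonic forms on the compact manifold. This leads to our main result,
\begin{equation}
 G_{IJ}=\frac{\pi\,c_{m,n}}{\cV}\;a^{3(m+n)+2}\,\Big[(\beta_I,\beta_J)_E+O(a^{\eps})\Big]\;,\qquad \eps>0\;.\label{intro}
\end{equation}
Here $\cV$ is the Calabi-Yau volume, $m$ is the normalised degree of the line bundle on $E$, and $c_{m,n}$ is an explicit one-dimensional integral. The formula holds for every localised mode, however small the flux. The precise statement is in Section~\ref{sec:main}.

The third step is to construct compact three-family models. In one of them a ${\bf 10}\,\bar{\bf 5}\,\bar{\bf 5}$ coupling localises on $E=\PP^1\times\PP^1$. With the gauge coupling and the group theory factor removed, its physical value is asymptotically
\begin{equation}
 Y\simeq Y_0\sqrt{\frac{\cV}{\tau^3}}\;,\qquad Y_0=\frac{\sqrt{2(\Lambda-2)/7}}{\sqrt{3\Lambda}-2}\approx 0.475\;,\qquad \Lambda=e^{\pi/\sqrt3}\;,\label{Yintro}
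\end{equation}
where $\tau$ is the area of either $\PP^1$. This holds for every complex structure in the family. We are not aware of an earlier closed formula, with controlled error, for a physical Yukawa coupling with non-standard embedding on a compact three-fold of holonomy $SU(3)$.

Several ingredients are known. The local metric is due to Calabi~\cite{Calabi}. Abelian bundles on it were constructed for $E=\PP^2$ in Ref.~\cite{GTW}, and the states localised on the resolved fixed points of $T^6/\mathbb{Z}_3$ were counted in Ref.~\cite{GKPTV}. Localised modes on blow-ups of $T^2/\mathbb{Z}_N$ were normalised in Ref.~\cite{T2}, and overlap integrals on $\PP^1\times\PP^1$ appear in local brane models~\cite{CMQ}. Our control of the Ricci-flat metric rests on theorems of Hein and Sun~\cite{HS} and Zhang~\cite{Zhang}, and on a gluing construction of the type used in Refs.~\cite{AS,Ben}.

Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:local} contains the local calculation, and Section~\ref{sec:global} proves that it describes the compact manifold. The three-family models are constructed in Section~\ref{sec:ex}, and Section~\ref{sec:con} discusses the scope of the results.

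\section{The matter field K\"ahler metric near a small divisor}\label{sec:setup}
We work at tree level and to leading order in $\alpha'$. Let $X$ be a projective Calabi-Yau three-fold with Ricci-flat K\"ahler form $J$ and volume $\cV=\int_XJ^3/6$. Let $L$ be a non-trivial line bundle of vanishing slope, with Hermitian Yang-Mills (HYM) metric $H$. Matter fields correspond to classes $\xi_I\in H^1(X,L)$, with harmonic representatives $\nu_I$. In the conventions of Ref.~\cite{BBCLP},
\begin{equation}
 G_{IJ}=\frac{1}{2\cV}\langle\nu_I,\nu_J\rangle\;,\qquad \langle\nu,\nu'\rangle=-\frac i2\int_XH\,\nu\wedge\bar\nu'\wedge J^2\;.\label{Gdef}
\end{equation}
The metric $H$ is unique up to a constant factor. If $\nu$ is harmonic and $\tilde\nu$ is any other representative of its class, then
\begin{equation}
 \|\tilde\nu\|^2=\|\nu\|^2+\|\tilde\nu-\nu\|^2\;.\label{pyth}
\end{equation}
This minimum property was used in Ref.~\cite{CRT} to compare $G$ with its Fubini-Study counterpart. We will use it with a reference metric which becomes exact where the wave functions concentrate.

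For three bundles with $L_1\otimes L_2\otimes L_3=\cO_X$ we scale the bundle metrics so that $H_1H_2H_3=1$. We normalise the holomorphic three-form by $i\Omega\wedge\bar\Omega=J^3/6$ and define
\begin{equation}
 Y=\frac{\sqrt{\cV}\,|\lambda|}{\|\nu_1\|\,\|\nu_2\|\,\|\nu_3\|}\;,\qquad \lambda=\int_X\Omega\wedge\nu_1\wedge\nu_2\wedge\nu_3\;.\label{Ydef}
\end{equation}
In an orthogonal basis, the modulus of the physical Yukawa coupling is $Y$ times the gauge coupling times a constant fixed by group theory. For comparison, $Y=1$ for the forms $d\bar z_1,d\bar z_2,d\bar z_3$ on a square torus. Note that $Y$ is invariant under a rescaling of $J$.

Our geometrical assumptions are as follows.
\begin{itemize}
\item $X$ contains a del Pezzo surface $E$ of degree at least three which admits a K\"ahler-Einstein metric. A neighbourhood of $E$ is biholomorphic to a neighbourhood of the zero section in the canonical bundle $K_E$. For $\PP^2$ and $\PP^1\times\PP^1$ this is automatic by Grauert's criterion~\cite{Grauert}, since $H^1(E,TE\otimes K_E^{-n})=H^1(E,K_E^{-n})=0$ for $n\geq1$.
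\item There is a morphism to a normal projective variety $\bar X$ which contracts $E$ to a point and is an isomorphism elsewhere. We fix a rational ample class on $\bar X$ and call its pull-back $[J_0]$.
\item The K\"ahler class approaches $[J_0]$ along a path
\begin{equation}
 [J]=[J_0]-2\pi a\,[E]+[\eta]\;,\qquad [\eta]=O(a^2)\;,\quad [\eta]|_E=0\;,\qquad a\to0^+\;,\label{path}
\end{equation}
on which the slope of $L$ vanishes.
\end{itemize}
The complex structure, the bundle $L$ and the classes $\xi_I$ are held fixed. The letter $C$ denotes positive constants independent of $a$.

Let $\omega$ be a K\"ahler form on $E$ with ${\rm Ric}(\omega)=\omega$ and metric $g_E$. We write points of $K_E$ as $w\,dz_1\wedge dz_2$ and set
\begin{equation}
 e^u=\frac{|w|^2}{\det g_E}\;,\qquad \rho=e^{u/3}\;,\qquad\theta=\arg w\;.
\end{equation}
Then $\ddb u=\omega$ for $w\neq0$. The form $\cJ_0=3\,\ddb\rho$ is a Ricci-flat cone metric, and $\rho$ is proportional to the squared distance from its tip.

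The class $[J_0]$ contains a unique current $J_0$ with bounded local potentials which is a smooth Ricci-flat metric on $X\setminus E$~\cite{EGZ}. We use the following theorem. \emph{The biholomorphism near $E$ can be chosen so that, for some $\delta>0$ and all $j\geq0$,}
\begin{equation}
 |\nabla^j(J_0-\cJ_0)|_{\cJ_0}=O(\rho^{\delta-j/2})\quad\mbox{as }\rho\to0\;.\label{conical}
\end{equation}
For smoothable $\bar X$ this is Theorem~1.4 of Ref.~\cite{HS}. Smoothability was removed in Ref.~\cite{Zhang}; see Theorem~7.1 there, and the introduction of that paper for the holomorphic choice of coordinates when the singularity is a cone.

We fix this identification on a neighbourhood of the closure of $U=\{\rho<\rho_0\}$, with $\rho_0$ small. After decreasing $\delta$ we may assume that $\delta\leq1$ and
\begin{equation}
 J_0=\ddb(3\rho+\psi_0)\;,\qquad|\nabla^j\psi_0|=O(\rho^{1+\delta-j/2})\;.\label{psi0}
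\end{equation}
Indeed, by Proposition~2.9 of Ref.~\cite{HS}, a bounded potential for $J_0-\cJ_0$ is the sum of such a $\psi_0$ and of homogeneous harmonic functions of degree at most one in $\rho$. Eq.~\eqref{conical} forces the latter to be pluriharmonic, so they can be dropped.

\section{Localisation of wave functions on a local Calabi-Yau manifold}\label{sec:local}
In this section we work on the total space of $K_E$, where all calculations are exact.

\subsection{K\"ahler form and connection}
Calabi's metric~\cite{Calabi} is
\begin{equation}
 \cJ=\ddb k_a(u)=y\,\omega+\dot y\;i\partial u\wedge\db u\;,\qquad y=\dot k_a=(\rho^3+a^3)^{1/3}\;,\label{calabi}
\end{equation}
where a dot denotes $d/du$. It extends smoothly over $E=\{y=a\}$, where it restricts to $a\omega$. With a suitable additive constant, $k_a=3\rho+O(a^3/\rho^2)$ for $\rho\geq a$. The volume form is
\begin{equation}
 \frac{\cJ^3}{6}=y^2\,dy\wedge d\theta\wedge\frac{\omega^2}{2}=i\Omega_0\wedge\bar\Omega_0\;,\qquad\Omega_0=\frac{1}{\sqrt3}\,dw\wedge dz_1\wedge dz_2\;.\label{vol}
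\end{equation}
Let $M$ be a line bundle on $E$, and let $h$ be a metric on $M$ whose curvature $\Theta_h=-\ddb\ln h$ satisfies
\begin{equation}
 \Theta_h\wedge\omega=m\,\omega^2\;,\qquad m=\frac{c_1(M)\cdot c_1(E)}{c_1(E)^2}\;.
\end{equation}
On the pull-back of $M$ to $K_E$, the metric $\cH=he^{\phi(u)}$ has curvature $\Theta_h-\dot\phi\,\omega-\ddot\phi\,i\partial u\wedge\db u$. The HYM equation says that $(m-\dot\phi)y^2$ is constant. Regularity on $E$ then gives $\dot\phi=m(1-a^2/y^2)$, and the curvature has norm at most $C/y$. In terms of $x=y/a$ and $q=x^2+x+1$ we find
\begin{equation}
 \cH=h\,\big(a^3Q(x)\big)^m\;,\qquad Q=q^{3/2}\exp\Big(-\sqrt3\arctan\frac{\sqrt3}{2x+1}\Big)\;,\qquad\frac{Q'}{Q}=\frac{3(x+1)}{q}\;.\label{Q}
\end{equation}
Note that $Q\sim x^3$ for large $x$.

\subsection{Wave functions}
For $n\in\mathbb{Z}$ we define
\begin{equation}
 M_n=M\otimes K_E^{-n}\;,\qquad\gamma_n=3(m+n)+2\;.
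\end{equation}
An $M_n$-valued form $\beta$ on $E$ gives an $M$-valued form $\beta w^n$ on $K_E\setminus E$. We call $n$ its level, and write $(\cdot,\cdot)_E$ for the $L^2$ product on $E$ defined by $\omega$ and $h$. Forms of different level are orthogonal, by integration over $\theta$. There are two types of modes.

{\bf Tangential modes, $n\geq0$.} Let $\beta$ be the harmonic representative of a class in $H^1(E,M_n)$, and set
\begin{equation}
 \nu_0=\beta\,w^n\;.\label{tang}
\end{equation}
The $n$-th Fourier component of a smooth section $f$ can be written as $f_n(u)w^n$. Its $\db$-derivative is $(\db_Ef_n+\dot f_n\db u)w^n$. Since $\db u$ is orthogonal to forms pulled back from $E$, and $\beta$ is harmonic,
\begin{equation}
 \nu_0\ \mbox{ is orthogonal to }\ \db f\ \mbox{ on every hypersurface }u={\rm const}\;.\label{orth}
\end{equation}
The pointwise squared norm of $\nu_0$ is $|\beta|^2y^{-1}e^{nu}(a^3Q)^m$. By Eq.~\eqref{vol} it is integrable precisely when $\gamma_n<0$.

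{\bf Radial modes, $n<0$.} Let $0\neq\beta\in H^0(E,M_n)$. This requires $m+n\geq0$, so $\gamma_n\geq2$. We set
\begin{equation}
 \nu_0=\db\big(\chi(u)\,\beta\,w^n\big)=\dot\chi\,\beta\,w^n\,\db u\;,\label{rad}
\end{equation}
where $\chi=1$ on $E$ and $\chi\to0$ at infinity. Since $|\db u|^2=1/\dot y$, the squared norm is
\begin{equation}
 2\pi(\beta,\beta)_E\int|\dot\chi|^2p\,du\;,\qquad p=e^{nu}(a^3Q)^my^2\;,\qquad\frac{du}{p}=\frac{3\,a^{-\gamma_n}\,dx}{(x^3-1)^{n+1}Q^m}\;.\label{p}
\end{equation}
We choose the minimiser, for which $\dot\chi$ is proportional to $1/p$. Then $\chi=O(x^{-\gamma_n})$ at infinity. Near $E$, the function $1-\chi$ is $e^{-nu}$ times a smooth function, so both $(1-\chi)\beta w^n$ and $\nu_0$ are smooth.

For both types the squared norm over $K_E$ is therefore
\begin{equation}
 N^2=2\pi\,c_{m,n}\,a^{\gamma_n}(\beta,\beta)_E\;,\qquad
 c_{m,n}=\begin{cases}\displaystyle\int_1^\infty x\,(x^3-1)^n\,Q^m\,dx&n\geq0\,,\ \gamma_n<0\\[4mm]
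 \displaystyle\Big(3\int_1^\infty(x^3-1)^{-n-1}Q^{-m}\,dx\Big)^{-1}&n<0\;.\end{cases}\label{N}
\end{equation}
In both cases the norm is distributed in $x$ with an $a$-independent density which decays like $x^{-1-|\gamma_n|}$. The modes thus concentrate at $y\sim a$. More precisely,
\begin{equation}
 \int_{K_E}y^{s}\,|\nu_0|^2\leq C a^{s}N^2\quad\mbox{for }0\leq s<|\gamma_n|\;,\qquad\int_{\rho>\rho_0}|\nu_0|^2\leq Ca^{|\gamma_n|}N^2\;.\label{tail}
\end{equation}

\subsection{The case of $\PP^1\times\PP^1$}\label{sec:F0}
Let $\kappa_j=1+|z_j|^2$ and $\omega=2\,\ddb\ln(\kappa_1\kappa_2)$. Each $\PP^1$ has area $\tau=4\pi a$ in the metric $\cJ$. For $M=\cO(k_1,k_2)$ we have $h=\kappa_1^{-k_1}\kappa_2^{-k_2}$ and $m=(k_1+k_2)/4$. The harmonic forms on $E$ are the standard monomial ones, as in Ref.~\cite{BBCLP}. We will need the following three sets, where $I,J=0,1,2$ and $b_I=I!\,(2-I)!/6$.
\begin{equation}
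\begin{array}{c|ccc|l|l}
 M&m&n&\gamma_n&\beta&(\beta,\beta)_E\\\hline
 \cO(-4,0)&-1&0&-1&\beta_I=\kappa_1^{-4}\,\bar z_1^I\,d\bar z_1&8\pi^2b_I\\
 \cO(0,-4)&-1&0&-1&\beta'_J=\kappa_2^{-4}\,\bar z_2^J\,d\bar z_2&8\pi^2b_J\\
 \cO(4,4)&2&-1&5&\beta''_{IJ}=z_1^Iz_2^J\,dz_1\wedge dz_2&4\pi^2b_Ib_J
\end{array}\label{table}
\end{equation}
Each set is orthogonal. The norms follow from $\int_{\mathbb C}|z|^{2I}(1+|z|^2)^{-4}\,i\,dz\wedge d\bar z=2\pi b_I$, and so does
\begin{equation}
 \Big|\int_E\beta_I\wedge\beta'_J\wedge\beta''_{I'J'}\Big|=4\pi^2b_Ib_J\,\delta_{II'}\delta_{JJ'}\;.\label{overlap}
\end{equation}
The two radial constants are elementary. Eq.~\eqref{Q} gives
\[
 \Big(\frac{x^3-1}{Q}\Big)'=\frac3Q\;,\qquad\Big(\frac qQ\Big)'=-\frac{x+2}{Q}\;,\qquad Q(1)=\frac{3\sqrt3}{\sqrt\Lambda}\;,
\]
with $\Lambda=e^{\pi/\sqrt3}$. Hence $\int_1^\infty dx/Q=1/3$ and $\int_1^\infty(x+2)\,dx/Q=\sqrt{\Lambda/3}$. The substitution $2x+1=\sqrt3\cot\vartheta$ gives
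\[
 \int_1^\infty\frac{dx}{Q^2}=\frac{32\sqrt3}{27}\int_0^{\pi/6}e^{2\sqrt3\,\vartheta}\sin^4\vartheta\,d\vartheta=\frac{32\sqrt3}{27}\cdot\frac{\sqrt3\,(\Lambda-2)}{224}=\frac{\Lambda-2}{63}\;.
\]
We conclude that
\begin{equation}
 c_{-1,0}=\frac{\sqrt{3\Lambda}-2}{3}\;,\qquad c_{2,-1}=\frac{21}{\Lambda-2}\;.\label{cval}
\end{equation}

\section{From local to global quantities}\label{sec:global}
We return to $X$ and set $M=L|_E$. Taylor expansion in $w$ shows that $H^1(U,\cO)=\bigoplus_{n\geq0}H^1(E,K_E^{-n})=0$. This has two consequences. The bundle $L|_U$ is isomorphic to the pull-back of $M$, and we fix such an isomorphism. The $\partial\db$-lemma holds on $U$, so $[\eta]$ has a representative $\eta$ which vanishes on $U$ and is $O(a^2)$ together with its derivatives.

\subsection{K\"ahler form and connection}\label{sec:bg}
We first show that, for some $\eps>0$ and a suitable scaling of $H$,
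\begin{equation}
 e^{-Cy^\eps}\cJ\leq J\leq e^{Cy^\eps}\cJ\;,\qquad e^{-Cy^\eps}\cH\leq H\leq e^{Cy^\eps}\cH\qquad\mbox{on }U\;.\label{compare}
\end{equation}
The argument also shows that $J$ and $H$ are uniformly equivalent to fixed metrics on each compact subset of $X\setminus E$. The construction of $J$ follows the usual gluing method~\cite{AS}, and we include it to obtain this form of the estimate.

{\bf An approximate metric.} Set
\[
 \rho_a=a^{3/(3+\delta)}\;,\qquad\eps=\frac{3\delta}{6+2\delta}\;,\qquad\mbox{so that}\quad\rho_a^\delta=(a/\rho_a)^3=a^{2\eps}\;,\quad\eps<\min(\delta,\tfrac12)\;.
\]
Let $\zeta_a$ be a fixed smooth function of $\rho/\rho_a$ which is one for $\rho<\rho_a$ and zero for $\rho>2\rho_a$. Define
\[
 \tilde J=\ddb\big(\zeta_ak_a+(1-\zeta_a)(3\rho+\psi_0)\big)\ \mbox{ on }U\setminus E\;,\qquad\tilde J=J_0+\eta\ \mbox{ on }X\setminus U\;.
\]
This extends to a K\"ahler form on $X$. It lies in the class~\eqref{path} by the Poincar\'e-Lelong formula, because $k_a-au$ is smooth near $E$. Eq.~\eqref{psi0} and the choice of $\rho_a$ give $|\tilde J-\cJ|\leq C\rho^\delta$ on $U$.

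Let $\Omega_X$ be a holomorphic three-form with $i\Omega_X\wedge\bar\Omega_X=J_0^3/6$. The function $\Omega_X/\Omega_0$ is holomorphic on $U$, hence constant on $E$. By Eq.~\eqref{conical} this constant has modulus one, so we may take
\begin{equation}
 \Omega_X=(1+O(w))\,\Omega_0\;.\label{Omega}
\end{equation}
Define $F$ by $e^F\tilde J^3/6=c\,i\Omega_X\wedge\bar\Omega_X$, with the constant $c$ fixed by $\int(e^F-1)\tilde J^3=0$. Then $F-\ln c$ is $O(\rho_a^\delta)$ for $\rho<2\rho_a$ and $O(a^2)$ elsewhere. The first region has volume $O(\rho_a^3)$, so $c=1+O(a^2)$.

{\bf The exact metric.} Extend $y$ as a constant outside $U$. Then $y$ is comparable to $a+{\rm dist}(\cdot,E)^2$, and balls of radius $R$ have volume at most $CR^6$. Let $\|\cdot\|_{k,s}$ be the supremum of $y^{-s}$ times the scale-invariant $C^{k,\alpha}$ norm on a ball whose radius is a small fixed multiple of $\sqrt y$. The bounds on $F$ hold with scaled derivatives, so
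\begin{equation}
 \|F\|_{0,-3/2}\leq C\big(\rho_a^{3/2+\delta}+a^2\big)\leq Ca^{3/2+\eps}\;.\label{F}
\end{equation}
The metric $\cJ$ is Ricci-flat with Euclidean volume growth, and different values of $a$ are related by scaling. It therefore obeys the Sobolev inequality $\|f\|_{L^3}\leq C\|df\|_{L^2}$ for compactly supported $f$. Given a function on $X$, subtract its mean over the fixed region $X\setminus\{\rho<\rho_0/2\}$. Applying the Sobolev-Poincar\'e inequality in this region, and the previous inequality to a cut-off of the function on $U$, gives a uniform Sobolev-Poincar\'e inequality for $\tilde J$.

The resulting heat kernel estimate~\cite{Davies} bounds the Green's function of $\tilde J$ by $Cd^{-4}$, where $d$ is the distance. Splitting into dyadic shells gives $\int d(P,\cdot)^{-4}y^{-3/2}\leq Cy(P)^{-1/2}$. With the Schauder estimates, this shows that $\Delta\psi=f$ has a solution with $\|\psi\|_{2,-1/2}\leq C\|f\|_{0,-3/2}$ whenever $f$ has mean zero.

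The equation $(\tilde J+\ddb\psi)^3=e^F\tilde J^3$ has the form $\Delta\psi=e^F-1-{\cal Q}(\psi)$, where ${\cal Q}$ is quadratic and cubic in $\ddb\psi$. The right-hand side has mean zero. Since $y\geq a$, the Lipschitz constant of ${\cal Q}$ on a ball $\|\psi\|_{2,-1/2}\leq Ca^{3/2+\eps}$ is $O(a^\eps)$. By Eq.~\eqref{F}, the contraction mapping theorem gives a solution in such a ball. Uniqueness of the Ricci-flat metric implies $J=\tilde J+\ddb\psi$. Hence $|J-\tilde J|\leq Ca^\eps\leq Cy^\eps$, which proves the first part of Eq.~\eqref{compare}.

{\bf The bundle metric.} Let $\tilde H$ equal $\cH$ for $\rho<\rho_0/2$ and interpolate to a fixed metric outside $U$. The curvature of $\cH$ has norm at most $C/y$ and is traceless with respect to $\cJ$. The trace $f$ of the curvature of $\tilde H$ with respect to $J$ therefore satisfies $|f|\leq Cy^{\eps-1}$. It has mean zero because the slope vanishes. We have $H=\tilde He^\varphi$ with $\Delta_J\varphi=f$.

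The metric $J$ is Ricci-flat, with diameter bounded above and volume bounded below. By the estimates of Li and Yau~\cite{LY}, the gradient of its Green's function is bounded by $Cd^{-5}$. Since $\eps<1/2$,
\[
 |d\varphi|(P)\leq C\int d(P,\cdot)^{-5}\,y^{\eps-1}\leq C\,y(P)^{\eps-1/2}\;.
\]
We fix the scale of $H$ by demanding $\varphi=0$ at a chosen point of $E$. This convention respects tensor products. Integrating along $E$, which has diameter $O(\sqrt a)$, and then radially gives $|\varphi|\leq Cy^\eps$. This completes the proof of Eq.~\eqref{compare}, which remains true if $\eps$ is decreased.

\subsection{Cohomology}\label{sec:coh}
Next we determine which global classes correspond to the local modes. We begin by showing that
\begin{equation}
 H^0(X\setminus E,L)=0\;.\label{H0}
\end{equation}
The Laurent coefficients of a section lie in $H^0(E,M_n)$, which vanishes for $n<-m$. A non-zero section is therefore meromorphic, with divisor $S+kE$, where $S$ is effective and does not contain $E$. The slope condition reads $S\cdot J^2+kE\cdot J^2=0$. Here $E\cdot J^2$ is positive and $O(a^2)$, while $S\cdot J^2$ is bounded away from zero unless $S=0$. Hence $S=0$ and $k=0$, contrary to the assumption that $L$ is non-trivial.

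Expansion in $w$ gives $H^1(U,L)=\bigoplus_{n\geq0}H^1(E,M_n)$, which is a finite sum. With Eq.~\eqref{H0}, the Mayer-Vietoris sequence for $X=U\cup(X\setminus E)$ becomes
\begin{equation}
 0\to\bigoplus_{n<0}H^0(E,M_n)\to H^1(X,L)\to H^1(X\setminus E,L)\oplus\bigoplus_{n\geq0}H^1(E,M_n)\;.\label{MV}
\end{equation}
The first map sends $\beta$ to the class of $\beta w^n\,\db\zeta$. Here $\zeta(\rho)$ is a fixed cut-off, supported in $U$ and equal to one for $\rho<\rho_0/2$. Every non-zero class $\xi$ is of exactly one of the following kinds.
\begin{itemize}
\item It is \emph{radial} if it lies in the image of the first map. It then has components $\beta_n$ with $n<0$.
\item It is \emph{tangential} if its restriction to $U$ has a component $\beta_n\neq0$ with $\gamma_n<0$.
\item Otherwise it is a \emph{bulk} class.
\end{itemize}
We call the first two kinds \emph{localised}. The \emph{level} of a localised class is the smallest $n$ with $\beta_n\neq0$, and this $\beta_n$ is its \emph{leading coefficient}.

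We also need two estimates away from $E$. The three-fold $X\setminus E$ is strongly pseudoconcave, so $H^1(X\setminus E,L)$ is finite-dimensional by the Andreotti-Grauert theorem~\cite{AG}. Hence $\db$ has closed range in the Fr\'echet space of locally square-integrable $(0,1)$-forms. It is injective on sections by Eq.~\eqref{H0}. By the open mapping theorem, for every compact $A\subset X\setminus E$ there is a compact $A'\subset X\setminus E$ such that
\begin{equation}
 \|f\|_{L^2(A)}\leq C\,\|\db f\|_{L^2(A')}\label{poinc}
\end{equation}
for all smooth sections $f$ on $X\setminus E$. If a class is non-zero on $X\setminus E$, closedness of the range provides a continuous functional which vanishes on exact forms and equals one on this class. Every representative $\nu$ of the class then obeys
\begin{equation}
 \|\nu\|\geq1/C\;.\label{bulk}
\end{equation}
Both estimates involve only compact subsets of $X\setminus E$, so they are uniform in $a$.

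\subsection{Wave functions and the matter field K\"ahler metric}\label{sec:main}
Let $\xi$ be localised, with level $n$, leading coefficient $\beta$ and harmonic representative $\nu$, and write $\gamma=\gamma_n$. Let $\nu_0$ be the corresponding mode~\eqref{tang} or~\eqref{rad} on $U$, extended by zero, and let $N$ be given by Eq.~\eqref{N}. We decrease $\eps$ so that $2\eps<|\gamma|$ for all the finitely many levels which occur. For now we assume that a radial class has only one component.

By Eq.~\eqref{compare}, the true and the local norm densities of any form on $U$ differ at most by a factor $e^{\pm Cy^\eps}$. Eq.~\eqref{tail} gives
\begin{equation}
 \int_Ue^{\pm Cy^\eps}|\nu_0|^2_{\rm loc}=N^2\big(1+O(a^\eps)\big)\;,\label{weighted}
\end{equation}
where ``loc'' refers to $\cJ$ and $\cH$. In particular $\|\nu_0\|=N(1+O(a^\eps))$. We now bound $\|\nu\|$ from both sides.

{\bf Upper bound.} In the tangential case, choose an $a$-independent representative $\tilde\nu$ of $\xi$ which equals $\sum_{j\geq n}\beta_jw^j$ on $U$. The terms with $j>n$ and the region outside $U$ contribute $\|\tilde\nu-\nu_0\|^2=O(a^{\gamma+3}+|\ln a|)$. In the radial case, take $\tilde\nu=\db(\zeta\chi\beta w^n)$. This represents $\xi$, since $\zeta(1-\chi)\beta w^n$ is smooth. The difference $\tilde\nu-\nu_0$ is supported in $\rho_0/2\leq\rho\leq\rho_0$, where $\chi$ and $\dot\chi$ are $O(a^\gamma)$. In both cases
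\begin{equation}
 \|\tilde\nu-\nu_0\|\leq Ca^\eps N\;,\qquad\|\nu\|\leq\|\tilde\nu\|\leq N(1+Ca^\eps)\;.\label{upper}
\end{equation}

{\bf Lower bound, tangential case.} On $U$ we have $\nu=\sum_j\beta_jw^j+\db f$. By Eq.~\eqref{orth}, $\int_U\langle\nu,\nu_0\rangle_{\rm loc}=\int_U|\nu_0|^2_{\rm loc}$. The Cauchy-Schwarz inequality gives
\[
 \Big(\int_U|\nu_0|_{\rm loc}^2\Big)^2\leq\int_Ue^{-Cy^\eps}|\nu|_{\rm loc}^2\int_Ue^{Cy^\eps}|\nu_0|_{\rm loc}^2\;.
\]
The first factor on the right is at most $\|\nu\|^2$. Eq.~\eqref{weighted} then implies $\|\nu\|\geq N(1-Ca^\eps)$.

{\bf Lower bound, radial case.} On $X\setminus E$ we have $\nu=\db f$, where $f-\zeta\beta w^n$ is smooth on $X$. Let $\Phi(u)\beta w^n$ be the orthogonal projection of $f$ onto $\beta w^n$ on the hypersurface $u={\rm const}$, with respect to the local metrics. Since $n<0$, we have $\Phi\to1$ as $u\to-\infty$. By Eqs.~\eqref{poinc} and~\eqref{upper}, there is a value $u_0$ in the range $\rho_0/2<\rho<\rho_0$ with $|\Phi(u_0)|\leq C\|\nu\|\leq Ca^{\gamma/2}$.

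The coefficient of $\db u$ in $\db f$ is $(\partial_u+\frac i2\partial_\theta)f$, and its projection onto $\beta w^n$ is $\dot\Phi\beta w^n$. Discarding all other components gives
\[
 \|\nu\|^2\geq2\pi(\beta,\beta)_E\int_{-\infty}^{u_0}e^{-Cy^\eps}|\dot\Phi|^2p\,du\;.
\]
By Eqs.~\eqref{p} and~\eqref{N},
\[
 |1-\Phi(u_0)|^2\leq\int_{-\infty}^{u_0}e^{-Cy^\eps}|\dot\Phi|^2p\,du\int_{-\infty}^{u_0}e^{Cy^\eps}\frac{du}{p}\leq\frac{\|\nu\|^2}{N^2}\,(1+Ca^\eps)\;.
\]
Again $\|\nu\|\geq N(1-Ca^\eps)$.

{\bf Inner products.} Inserting the two bounds into Eq.~\eqref{pyth} and using Eq.~\eqref{upper} yields
\begin{equation}
 \|\nu-\nu_0\|\leq Ca^{\eps/2}N\;.\label{close}
\end{equation}
By linearity this extends to radial classes with several components, since each increase in level suppresses the norm by $a^{3/2}$. Moreover, for any form $\nu'$, Eq.~\eqref{tail} with $s=2\eps$ gives
\begin{equation}
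 \Big|\langle\nu_0,\nu'\rangle-\int_U\langle\nu_0,\nu'\rangle_{\rm loc}\Big|\leq Ca^\eps N\|\nu'\|\;.\label{cross}
\end{equation}
Inner products between localised classes can therefore be computed with the local modes, up to an error of order $a^{\eps/2}$ times the product of the norms.

Finally, let $\xi'$ be a bulk class with harmonic representative $\nu'$. Choose a fixed representative $\tilde\nu'$ which equals $\sum_j\beta'_jw^j$ on $U$. Only levels $j\geq0$ with $\gamma_j\geq0$ occur. Hence $\|\tilde\nu'\|^2$ is bounded, unless a level with $\gamma_j=0$ is present, in which case it grows like $|\ln a|$. We also have $\|\nu'\|\geq\|\tilde\nu'\|/C$. This follows from Eq.~\eqref{orth} if some $\beta'_j\neq0$, and from Eqs.~\eqref{MV} and~\eqref{bulk} otherwise. Now $\langle\nu,\nu'\rangle=\langle\nu,\tilde\nu'\rangle$, and $\tilde\nu'$ contains no term of level $n$. Eqs.~\eqref{close} and~\eqref{cross} thus give $|\langle\nu,\nu'\rangle|\leq Ca^{\eps/2}\|\nu\|\|\nu'\|$.

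Renaming $\eps/2$ as $\eps$, we have proved the following.

{\bf Main result.} \emph{Under the assumptions of Section~\ref{sec:setup}, and with $H$ scaled as in Section~\ref{sec:bg}, there is an $\eps>0$ such that the following statements hold as $a\to0$.}
\begin{itemize}
\item \emph{For localised classes $\xi_I,\xi_J$ of level $n$, with leading coefficients $\beta_I,\beta_J$,}
\begin{equation}
 G_{IJ}=\frac{\pi\,c_{m,n}}{\cV}\;a^{3(m+n)+2}\,\Big[(\beta_I,\beta_J)_E+O(a^\eps)\Big]\;,\label{main}
\end{equation}
\emph{where $c_{m,n}$ is given by Eq.~\eqref{N}. The harmonic forms agree with the modes~\eqref{tang} and~\eqref{rad} up to a relative $L^2$ error $O(a^\eps)$.}
\item \emph{If $\xi_I$ is localised, and $\xi_J$ is a bulk class or has a different level, then $|G_{IJ}|\leq Ca^\eps\sqrt{G_{II}G_{JJ}}$.}
\item \emph{For a bulk class, $1/C\leq G_{II}\leq C$, unless it has a component with $\gamma_j=0$. In that case $G_{II}$ is comparable to $|\ln a|$.}
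\end{itemize}
If $E$ has continuous automorphisms, its K\"ahler-Einstein metric is unique only up to their action. Eq.~\eqref{compare} shows that the one which enters Eq.~\eqref{main} is $\omega=\lim a^{-1}J|_E$. For $\PP^1\times\PP^1$ this selects the coordinates $z_1,z_2$ of Section~\ref{sec:F0}, up to unitary transformations. The selection amounts to an $a$-independent linear redefinition of the matter fields. It will not affect the physical couplings in Section~\ref{sec:ex}, where we also show how a symmetry can fix it.

\subsection{Physical Yukawa couplings}
Let $L_1\otimes L_2\otimes L_3=\cO_X$. Take tangential classes $\xi_1,\xi_2$ of levels $n_1,n_2$ and a radial class $\xi_3$ of level $n_3=-1-n_1-n_2$. Denote their leading coefficients by $\beta_1,\beta_2,\beta_3$. The integral $\lambda$ in Eq.~\eqref{Ydef} depends only on the classes, so we may represent $\xi_3$ as in Eq.~\eqref{MV}. The integrand is then supported in $U$.

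By Eq.~\eqref{Omega}, all subleading terms carry extra positive powers of $w$, and they vanish on integration over $\theta$. The remaining fibre integral of $w^{-1}dw\wedge\db\zeta$ has modulus $2\pi$. Since $\Omega=\sqrt c\,\Omega_X$ with $c=1+O(a^2)$,
\begin{equation}
 |\lambda|=\frac{2\pi}{\sqrt3}\,\Big|\int_E\beta_1\wedge\beta_2\wedge\beta_3\Big|\,\big(1+O(a^2)\big)\;.
\end{equation}
We have $m_1+m_2+m_3=0$, so the three exponents $\gamma$ add up to $3$. Eq.~\eqref{main} then gives
\begin{equation}
 Y=\left(\frac{\cV}{6\pi a^3\,c_{m_1,n_1}c_{m_2,n_2}c_{m_3,n_3}}\right)^{1/2}\frac{\big|\int_E\beta_1\wedge\beta_2\wedge\beta_3\big|}{\|\beta_1\|_E\|\beta_2\|_E\|\beta_3\|_E}\,\big(1+O(a^\eps)\big)\;.\label{Ygen}
\end{equation}

\section{Three-family examples}\label{sec:ex}
\subsection{The manifold}
Let $B=\PP^1\times\PP^1$. We write divisor classes on $B$, and their pull-backs, as bi-degrees, and set $c_1=(2,2)$ and $b=(1,-1)$. Let ${\cal A}$ be the $\PP^3$-bundle over $B$ whose homogeneous coordinates $Z_1,Z_2,Z_3$ have class $D$, while $Z_0$ has class $D-c_1$. Its anti-canonical class is $4D$. We define $X\subset{\cal A}$ by
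\begin{equation}
 q_r(Z_1,Z_2,Z_3)+Z_0\sum_{j=1}^3f_{rj}Z_j+Z_0^2\,g_r=0\;,\qquad r=1,2\;.\label{X}
\end{equation}
The $q_r$ are conics with constant coefficients which meet in four distinct points. The polynomials $f_{rj}$ and $g_r$ have bi-degrees $(2,2)$ and $(4,4)$. This is an elliptic fibration of type $D_5$~\cite{EFY}. Since $D$ is base-point free and big, the generic $X$ is a smooth Calabi-Yau three-fold, and we take any smooth member.

The divisor $Z_0=0$ consists of four disjoint sections $\sigma_1,\ldots,\sigma_4$, each isomorphic to $B$. On $X$ we have
\begin{equation}
 D=c_1+\sum_i\sigma_i\;,\qquad D\sigma_i=0\;,\qquad\sigma_i^2=-c_1\sigma_i\;,\qquad\sigma_i^3=8\;,\qquad D^3=32\;.
\end{equation}
Let ${\cal F}$ be the class of a fibre. Since ${\rm ch}_2(TB)=0$, adjunction gives
\begin{equation}
 c_2(TX)=\tfrac12\big(5D^2-(D-c_1)^2\big)=3c_1\sum_i\sigma_i+20\,{\cal F}\;.
\end{equation}
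Up to an overall scale, we consider the classes
\begin{equation}
 [J]=D-\sum_i\alpha_i\sigma_i=c_1+\sum_i(1-\alpha_i)\sigma_i\;,\qquad\cV=\frac43\Big(4-\sum_i\alpha_i^3\Big)\;,\qquad0\leq\alpha_i<1\;.\label{Jex}
\end{equation}
Such a class restricts to $\alpha_ic_1$ on $\sigma_i$. It is positive on every curve not contained in a section, because each curve in a fibre meets $Z_0=0$. It is thus nef and big. For rational $\alpha_i$ it is semi-ample, by the base-point free theorem~\cite{KM}, and the associated morphism contracts exactly the curves of degree zero. Hence $[J]$ is K\"ahler when all $\alpha_i>0$, and it contracts precisely $E=\sigma_1$ when only $\alpha_1$ vanishes.

\subsection{Line bundles}
We write $\cO_X(l_1,l_2,l_3,l_4;k)$ for the line bundle $L$ with class $\sum_il_i\sigma_i+kb$. Since $b\cdot c_1=0$ on $B$,
\begin{equation}
 c_1(L)\cdot J^2=8\sum_il_i\alpha_i^2\;,\qquad L|_E=\cO(k-2l_1,-k-2l_1)\;.\label{slope}
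\end{equation}
For $i\neq j$, the bundle $\cO_X(\sigma_i-\sigma_j+kb)$ has no cohomology. To see this, note that every fibre is a complete intersection curve with $h^0(\cO)=1$ and trivial dualising sheaf. It meets $\sigma_i$ and $\sigma_j$ in distinct smooth points $P$ and $P'$. Riemann-Roch gives $h^0(\cO(P))=1$, so the only sections of $\cO(P)$ are constants. Hence $h^0$ and $h^1$ of $\cO(P-P')$ vanish on every fibre, and the Leray spectral sequence gives the claim.

The restriction sequence for $E=\sigma_1$ now shows that restriction is an isomorphism
\begin{equation}
 H^*\big(X,\cO_X(\sigma_1+\sigma_2-\sigma_j+kb)\big)\cong H^*\big(E,\cO(k-2,-k-2)\big)\;,\qquad j=3,4\;.\label{iso}
\end{equation}
For $k=\pm1$ all these groups vanish. For $k=\pm2$ only $H^1$ is non-zero, and it has dimension three. By Eq.~\eqref{table}, every non-zero class in it is tangential of level zero.

Consider the two bundles $V=\bigoplus_AL_A$ given by
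\begin{equation}
\begin{array}{c|l|l}
 &E_6\mbox{ model}&SU(5)\mbox{ model}\\\hline
 L_1&\cO_X(1,1,-1,0;-2)&\cO_X(1,1,-1,0;-2)\\
 L_2&\cO_X(-1,-1,0,1;1)&\cO_X(1,1,0,-1;1)\\
 L_3&\cO_X(0,0,1,-1;1)&\cO_X(0,0,-1,1;1)\\
 L_4&&\cO_X(-1,-1,1,0;1)\\
 L_5&&\cO_X(-1,-1,1,0;-1)
\end{array}\label{models}
\end{equation}
Both have $c_1(V)=0$. There are three further properties to check.
\begin{itemize}
\item {\bf Supersymmetry.} By Eq.~\eqref{slope}, all slopes vanish for
\begin{equation}
 \alpha_3=\alpha_4=\sqrt{\alpha_1^2+\alpha_2^2}\;.\label{locus}
\end{equation}
We fix a rational $\alpha_2\in(0,1)$ and let $\alpha_1=2\pi a\to0$. This is a path of the form~\eqref{path}, with $[\eta]=-(\alpha_3-\alpha_2)(\sigma_3+\sigma_4)$.
\item {\bf Anomaly cancellation.} Set $N_i=\sum_Al_{Ai}^2$ and $P_i=\sum_Ak_Al_{Ai}$. From $c_2(V)=-\frac12\sum_Ac_1(L_A)^2$ and $b^2=-2{\cal F}$, the five-brane class $W=c_2(TX)-c_2(V)$ is
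\[
 W=\sum_i\sigma_i\cdot(6-N_i+P_i,\;6-N_i-P_i)+\Big(20-\sum_Ak_A^2\Big){\cal F}\;.
\]
For the two models this gives
\begin{align*}
 W_{E_6}&=(\sigma_1+\sigma_2)\cdot(1,7)+\sigma_3\cdot(7,1)+\sigma_4\cdot(4,4)+14\,{\cal F}\;,\\
 W_{SU(5)}&=(\sigma_1+\sigma_2)\cdot(1,3)+\sigma_3\cdot(3,1)+\sigma_4\cdot(4,4)+12\,{\cal F}\;.
\end{align*}
Both classes are effective, so five-branes cancel the anomaly.
\item {\bf Families.} By the vanishing results above and Serre duality, only $L_1$ has cohomology. Thus $h^*(X,V)=(0,3,0,0)$ in both models.
\end{itemize}
The first model has three ${\bf 27}$ multiplets and no $\overline{\bf 27}$, and all three are localised. The second has three localised ${\bf 10}$ multiplets and no $\overline{\bf 10}$. Its net number of $\bar{\bf 5}$ multiplets is three, since $\wedge^2V$ and $V$ have the same index. It also contains vector-like ${\bf 5}$--$\bar{\bf 5}$ pairs, as is common on elliptic fibrations~\cite{BBL}.

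\subsection{The K\"ahler metric and a Yukawa coupling}
For the three families in $H^1(X,L_1)$ of either model, Eqs.~\eqref{table}, \eqref{cval} and~\eqref{main} give
\begin{equation}
 G_{IJ}=\frac{4\pi^3\,(\sqrt{3\Lambda}-2)}{9\,\cV\,a}\,\Big[I!\,(2-I)!\;\delta_{IJ}+O(a^\eps)\Big]\;,\qquad I,J=0,1,2\;.\label{Gex}
\end{equation}
Here $a=\alpha_1/2\pi$, and $\cV$ is given by Eq.~\eqref{Jex}. In the $SU(5)$ model the same formula holds for the three multiplets $\bar{\bf 5}_J$ from $L_2\otimes L_3=\cO_X(1,1,-1,0;2)$. The bundle $L_4\otimes L_5=\cO_X(-2,-2,2,0;0)$ restricts to $\cO(4,4)$. By Eq.~\eqref{MV} it supplies nine radial multiplets $\bar{\bf 5}'_{IJ}$ of level $-1$, with
\begin{equation}
 G_{IJ,I'J'}=\frac{84\pi^3\,a^5}{(\Lambda-2)\,\cV}\,\Big[b_Ib_J\,\delta_{II'}\delta_{JJ'}+O(a^\eps)\Big]\;.\label{GH}
\end{equation}
By Eq.~\eqref{overlap}, the superpotential for these fields is a sum of the nine terms ${\bf 10}_I\,\bar{\bf 5}_J\,\bar{\bf 5}'_{IJ}$. For each of them, the ratio of integrals over $E$ in Eq.~\eqref{Ygen} equals $1/4\pi$. With $\tau=4\pi a=2\alpha_1$ we obtain
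\begin{equation}
 Y=\left(\frac{2\,\cV}{3\,\tau^3\,c_{-1,0}^2\,c_{2,-1}}\right)^{1/2}\big(1+O(a^\eps)\big)=\frac{\sqrt{2(\Lambda-2)/7}}{\sqrt{3\Lambda}-2}\,\sqrt{\frac{\cV}{\tau^3}}\;\big(1+O(a^\eps)\big)\;,\label{Yex}
\end{equation}
which is Eq.~\eqref{Yintro}. The leading term does not depend on the coefficients in Eq.~\eqref{X}.

We close with two remarks. First, Eqs.~\eqref{Gex} and~\eqref{GH} refer to coordinates on $E$ in which $\omega$ has Fubini-Study form. Suppose that Eq.~\eqref{X} is invariant under $(z_1,z_2)\mapsto(-z_1,-z_2)$ and $(z_1,z_2)\mapsto(1/z_1,1/z_2)$. Smooth examples exist, because the invariant linear system is base-point free. These maps preserve $J$, and hence $\omega$. The only round metric of given area on $\PP^1$ which is invariant under $z\mapsto-z$ and $z\mapsto1/z$ is the standard one. For these manifolds the formulae therefore hold in the original coordinates on $B$.

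Second, it was proposed in Section~2 of Ref.~\cite{BBCLP} that $\cV\,G_{IJ}$ is always a quadratic polynomial in the K\"ahler moduli. The bundle $L=L_4\otimes L_5$ is a counterexample. In the sequence
\[
 0\to L\to\cO_X(2\sigma_3)\to\cO_{2\sigma_1}\oplus\cO_{2\sigma_2}\to0
\]
we have $h^0(\cO_X(2\sigma_3))=1$ and $h^0(\cO_{2\sigma_i})=1+9$, so $h^1(X,L)\geq19$. The radial classes span only $9+1$ dimensions, and $H^1(U,L)=0$. There is thus a bulk class whose norm is bounded above and below. The ratio of a diagonal entry of Eq.~\eqref{GH} to the entry for this class is comparable to $\alpha_1^5$, whatever the scaling of $H$. At fixed $\alpha_2$, the locus~\eqref{locus} lies on a smooth plane conic with local coordinate $\alpha_1$. By B\'ezout's theorem, a quadratic polynomial which is not identically zero on this conic vanishes there to order at most four. A ratio of two such polynomials cannot be comparable to $\alpha_1^5$.

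\section{Conclusion}\label{sec:con}
We have shown that a small del Pezzo divisor localises heterotic matter fields at fixed flux. The sequence~\eqref{MV} identifies the localised fields, Eq.~\eqref{main} gives their K\"ahler metric in terms of the global K\"ahler moduli, and Eq.~\eqref{Ygen} gives physical Yukawa couplings between them. The relation between local and global quantities is derived, and the relative error vanishes as a power of the size of the divisor.

Since the flux need not be large, localisation is compatible with three families and with anomaly cancellation. The $E_6$ model in Eq.~\eqref{models} answers the question raised in Ref.~\cite{BBCLP} in the affirmative, by a different localisation mechanism. The $SU(5)$ model provides the closed formula~\eqref{Yex} for a physical coupling.

The results are asymptotic, and we have not computed the exponent $\eps$ or the constants in the error terms. They require a contractible divisor, so they do not apply to the generic hypersurface in $\PP^1\times\PP^3$ studied in Ref.~\cite{BBCLP}. For bulk fields they determine only the order of magnitude of the metric. The physical regime is $\alpha'\ll\tau\ll\cV^{1/3}$, with a gauge coupling small enough for the enhanced Yukawa coupling to remain perturbative. Our examples are grand unified models, and we have not broken their gauge groups or removed the vector-like pairs.

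A natural next step is to search for standard models whose slope-zero locus reaches a del Pezzo boundary of the K\"ahler cone. Eq.~\eqref{Yex} also provides an analytic limit against which numerical calculations with non-standard embedding can be tested.

\begin{thebibliography}{99}
\bibitem{AGLP} L.~B.~Anderson, J.~Gray, A.~Lukas and E.~Palti, \emph{Heterotic line bundle standard models}, arXiv:1202.1757.
\bibitem{hol} \c{S}.~Blesneag, E.~I.~Buchbinder, P.~Candelas and A.~Lukas, \emph{Holomorphic Yukawa couplings in heterotic string theory}, arXiv:1512.05322.
\bibitem{DKL} L.~Dixon, V.~Kaplunovsky and J.~Louis, \emph{On effective field theories describing $(2,2)$ vacua of the heterotic string}, Nucl.\ Phys.\ B329 (1990) 27.
\bibitem{But} G.~Butbaia et al., \emph{Physical Yukawa couplings in heterotic string compactifications}, arXiv:2401.15078.
\bibitem{CFHLO} A.~Constantin, C.~S.~Fraser-Taliente, T.~R.~Harvey, A.~Lukas and B.~Ovrut, \emph{Computation of quark masses from string theory}, arXiv:2402.01615.
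\bibitem{CRT} Y.~Chervonyi, F.~Ruehle and N.~Tomasev, \emph{From top to bottom: quark mass hierarchies in heterotic string theory}, arXiv:2611.21751.
\bibitem{frame} \emph{A numerical framework for computing physical Yukawa couplings in heterotic Calabi-Yau compactifications}, arXiv:2612.46465.
\bibitem{nonab} \emph{Hermitian Yang-Mills connections on general vector bundles: geometry and physical Yukawa couplings}, arXiv:2512.10907.
\bibitem{CLLN} A.~Constantin, S.-J.~Lee, A.~Lukas and L.~A.~Nutricati, \emph{Calabi-Yau metrics with full moduli dependence}, arXiv:2606.28487.
\bibitem{BBCLP} \c{S}.~Blesneag, E.~I.~Buchbinder, A.~Constantin, A.~Lukas and E.~Palti, \emph{Matter field K\"ahler metric in heterotic string theory from localisation}, arXiv:1801.09645.
\bibitem{Calabi} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ 12 (1979) 269.
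\bibitem{GTW} S.~Groot Nibbelink, M.~Trapletti and M.~Walter, \emph{Resolutions of $\mathbb{C}^n/\mathbb{Z}_n$ orbifolds, their $U(1)$ bundles, and applications to string model building}, arXiv:hep-th/0701227.
\bibitem{GKPTV} S.~Groot Nibbelink, D.~Klevers, F.~Pl\"oger, M.~Trapletti and P.~K.~S.~Vaudrevange, \emph{Compact heterotic orbifolds in blow-up}, arXiv:0802.2809.
\bibitem{T2} T.~Kobayashi et al., \emph{Zero-mode wave functions by localized gauge fluxes}, arXiv:2211.04596.
\bibitem{CMQ} J.~P.~Conlon, A.~Maharana and F.~Quevedo, \emph{Wave functions and Yukawa couplings in local string compactifications}, arXiv:0807.0789.
\bibitem{HS} H.-J.~Hein and S.~Sun, \emph{Calabi-Yau manifolds with isolated conical singularities}, arXiv:1607.02940.
\bibitem{Zhang} J.~Zhang, \emph{On polynomial convergence to tangent cones for singular K\"ahler-Einstein metrics}, arXiv:2407.07382.
\bibitem{AS} C.~Arezzo and C.~Spotti, \emph{On cscK resolutions of conically singular cscK varieties}, arXiv:1507.08144.
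\bibitem{Ben} A.~O.~Benabida, \emph{Asymptotics for resolutions and smoothings of Calabi-Yau conifolds}, arXiv:2503.16702.
\bibitem{Grauert} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math.\ Ann.\ 146 (1962) 331.
\bibitem{EGZ} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J.\ Amer.\ Math.\ Soc.\ 22 (2009) 607.
\bibitem{Davies} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press (1989).
\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math.\ 156 (1986) 153.
\bibitem{AG} A.~Andreotti and H.~Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull.\ Soc.\ Math.\ France 90 (1962) 193.
\bibitem{EFY} M.~Esole, J.~Fullwood and S.-T.~Yau, \emph{$D_5$ elliptic fibrations: non-Kodaira fibers and new orientifold limits of F-theory}, arXiv:1110.6177.
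\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press (1998), Theorem~3.3.
\bibitem{BBL} A.~P.~Braun, C.~R.~Brodie and A.~Lukas, \emph{Heterotic line bundle models on elliptically fibered Calabi-Yau three-folds}, arXiv:1706.07688.
\end{thebibliography}
\end{document}
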